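# Robustness of Eigenstates to the Boundary Conditions: Rigorous Criteria for Delocalized and Localized Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest overlap $\mathcal O$ of a periodic many-body eigenstate with an antiperiodic one, which Ge and Fan proposed on numerical grounds as a probe of localization. For the interacting random-field XXZ chain, we bound the mean overlap $\bar{\mathcal O}$ by matrix elements of parity strings. It follows that $\bar{\mathcal O}\to0$ whenever local correlations relax, and that persistent overlaps above $1/2$ force a positive density of quasilocal integrals of motion. Conversely, we prove that many-body localization with a level-spacing bound makes every eigenstate robust, uniformly in the system size. For free fermions, we prove both scaling laws without unproved assumptions. Every eigenstate is robust in an arbitrarily weak random field, while $\bar{\mathcal O}$ decays exponentially in chains with extended states. Exponential fragility therefore does not require chaos.

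## I. INTRODUCTION

Whether an isolated quantum system thermalizes is encoded in its highly excited eigenstates. In ergodic systems, these states are expected to obey the eigenstate thermalization hypothesis (ETH) [1]. Disorder can prevent thermalization through Anderson localization (AL) [2] or, with interactions, many-body localization (MBL) [3]. MBL is described by a complete set of quasilocal integrals of motion [4]. Following Imbrie [5], such sets have been constructed for strongly disordered open chains under an assumption called limited level attraction (LLA) [6,7].

A classical test of localization is to twist the boundary conditions [8]. In Ref. [9], Monthus applies an infinitesimal twist to MBL systems. In Ref. [10], the authors study the response to local perturbations. In Ref. [11], Ge and Fan compare periodic and antiperiodic eigenstates directly. For up to 18 spins, they find that the mean largest overlap $\bar{\mathcal O}$ decays exponentially with the size $L$ in the ergodic regime, and stays nearly constant in the AL and MBL regimes. They give heuristic explanations and suggest that robustness signals integrals of motion.

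Rigorous results concern other settings: ground states of Fermi gases [12], deformed Wigner matrices [13], and MBL under perturbations that are exponentially small in $L$ [7]. To our knowledge, the scaling laws of Ref. [11] have not been proved for a spin chain. Nor has it been shown what a nonvanishing overlap implies.

In this paper, we prove the results in Table I. They connect robustness to localization in both directions, and they extend robustness from an average to every eigenstate. For interacting chains we obtain decay, but not the exponential rate.

**TABLE I.** Summary of the results.

| Chain | Assumption | Result |
|---|---|---|
| Interacting, disordered | Local correlations relax | $\bar{\mathcal O}\to0$ |
| Interacting, disordered | Polynomial ETH bound | $\bar{\mathcal O}=O(1/L)$ |
| Interacting, clean (momentum eigenstates) | None | $\bar{\mathcal O}=O(\ln L/L)$ |
| Interacting, strong fields, random bonds | LLA | Every state is robust |
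| Free, any nonzero random field | None | Every state is robust |
| Free, extended states (Slater determinants) | None | $\bar{\mathcal O}\le e^{-cL}$ |

Section II defines the model and the quantities that we use. The theorems are stated in Sec. III and proved in Sec. IV. Section V concludes, and the Appendix treats clean chains.

## II. MODEL AND METHODS

### A. Model

Consider a ring of even length $L$, with sites $-L/2<i\le L/2$ understood modulo $L$, and the Hamiltonian

$$
H=\sum_i J_i\left(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}+J_z\sigma^z_i\sigma^z_{i+1}\right)+\sum_i h_i\sigma^z_i. \tag{1}
$$

Unless stated otherwise, the $h_i$ are independent and uniform on $[-W,W]$ with $W>0$. The $J_i$ are bounded, independent, identically distributed, and independent of the fields. The model of Ref. [11] has $J_i=1$. Its printed Hamiltonian omits the Ising term on the closing bond. We keep that term, so that all bonds are statistically equivalent.

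Let $H^{(b)}$ be obtained by reversing the sign of the $xx+yy$ term on the bond $(b,b+1)$. The antiperiodic Hamiltonian is $H'=H^{(0)}$. The twist can be moved by a gauge transformation:

$$
H^{(b)}=\mu_bH'\mu_b,\qquad \mu_b=\sigma_1^z\cdots\sigma_b^z,\qquad\mu_0=1. \tag{2}
$$

These Hamiltonians have simple spectra almost surely. Indeed, their discriminants are polynomials in the fields and are nonzero for large generic fields.

### B. Methods

Let $\psi_n$ and $\phi_m$ be the eigenstates of $H$ and $H'$, with energies $E_n$ and $E'_m$. Following Ref. [11], define

$$
\mathcal O_n=\max_m|\langle\phi_m|\psi_n\rangle|^2. \tag{3}
$$

The maximum matters, because pairing states by energy order can give tiny overlaps even in localized systems [14].

A bar denotes the average over the disorder and over the $\mathcal D=\binom L{L/2}\ge 2^L/\sqrt{2L}$ half-filled states. The disorder average alone is $\mathbb E$. Restricting to the middle eighth of the spectrum, as in Ref. [11], multiplies our upper bounds by at most $8$. Our lower bounds hold for every state. Constants $C,c>0$ are independent of $L$.

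To test the ETH, we use the largest matrix element of a parity string,

$$
\zeta_r=\overline{\max_{m'}|\langle\phi_{m'}|\sigma^z_{a+1}\cdots\sigma^z_{a+r}|\phi_m\rangle|}. \tag{4}
$$

By Eq. (2) and the translation invariance of the disorder, $\zeta_r$ does not depend on $a$.

We also use the infinite chain with the same couplings. Let $\langle\cdot\rangle_\infty$ be the normalized trace, and let $\mathfrak H$ be the completion of the local operators in the norm $\|A\|_2=\langle A^\dagger A\rangle_\infty^{1/2}$. The Heisenberg evolution exists by the Lieb-Robinson bound [15] and is unitary on $\mathfrak H$.

An *undamped mode* is a traceless unit vector $Q\in\mathfrak H$ with $Q(t)=e^{i\omega t}Q$. It is a *quasilocal integral of motion* if $\omega=0$. Extensive sums such as the total energy do not belong to $\mathfrak H$. By Wiener's theorem, there are no undamped modes exactly when

$$
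\lim_{T\to\infty}\frac1T\int_0^T|\langle A^\dagger A(t)\rangle_\infty|^2\,dt=0 \tag{5}
$$

for all traceless local $A$. In this case we say that local correlations *relax*.

We say that modes have *positive density* if the following holds for every $\epsilon>0$. For some $\ell$, a positive fraction of the consecutive blocks of length $\ell$ each support an operator within $\|\cdot\|_2$-distance $\epsilon$ of a mode.

## III. ANALYTICAL RESULTS

We begin with the interacting chain. The first two theorems hold for all $J_z$ and $W$.

**Theorem 1.** *For any bonds $0\le b_1<\dots<b_K<L$,*

$$
\bar{\mathcal O}\le\frac1K+\frac1K\Big(\sum_{i\ne j}\zeta_{|b_i-b_j|}\Big)^{1/2}. \tag{6}
$$

Thus $\bar{\mathcal O}\to0$ if $\zeta_r\to0$ for each fixed $r$. If $\zeta_r\le C/L^2$ for $r_0\le r\le L-r_0$, with $r_0$ fixed, taking every $r_0$th bond gives $\bar{\mathcal O}=O(1/L)$. This is the polynomial ETH bound of Table I. It assumes no randomness of the matrix elements.

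Conversely, suppose that $\bar{\mathcal O}\ge\delta$, and take $K=\lceil2/\delta\rceil\le L$ consecutive bonds. Then some string of length less than $K$ has $\zeta_r\ge\delta^2/4$. Robustness therefore violates the ETH for a short string of $\sigma^z$ operators.

**Theorem 2.** *(a) If $\bar{\mathcal O}$ does not tend to zero, the infinite chain almost surely has a positive density of undamped modes. In particular, Eq. (5) implies $\bar{\mathcal O}\to0$.*

*(b) If $\overline{(\mathcal O_n-1/2)_+}$ does not tend to zero, the infinite chain almost surely has a positive density of quasilocal integrals of motion.*

For the opposite direction, fold the ring by listing its sites as $0,1,-1,2,-2,\dots,L/2$, and number these positions $j=1,\dots,L$. Each term of $H$ then acts within three consecutive positions, and the twist acts on positions $1,2$.

For an interval $I$ of positions, let $\mathsf E_I$ be the normalized partial trace over its complement. Let $H_I$ be the sum of the terms supported in $I$, and let $g_I$ be its smallest level spacing as an operator on $I$. Intervals are always intersected with $[1,L]$.

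**Theorem 3.** *Let $H,H'$ be random Hamiltonians with one uniformly bounded term for each interval of at most three positions, differing only on positions $1,2$. Let $U,U'$ diagonalize them, and set $\tau_j=U\sigma^z_jU^\dagger$ and $\tau'_j=U'\sigma^z_jU'^\dagger$. Suppose that there are $C,\kappa>0$ and a sequence with $\sum_r r\,p(r)<\infty$ such that, for all $L$, $j$ and $r\ge1$,*

$$
\mathbb P\big(\|A-\mathsf E_{[j-r,j+r]}A\|>Ce^{-\kappa r}\big)\le p(r),\qquad A=\tau_j,\ \tau'_j, \tag{7}
$$

$$
\mathbb P\big(g_I<e^{-\kappa r/2}\big)\le p(r),\qquad |I|\le9r. \tag{8}
$$

*Then*

$$
\sup_L\ \mathbb E\max_n\ln(1/\mathcal O_n)<\infty. \tag{9}
$$

By Jensen's inequality, Eq. (9) gives $\bar{\mathcal O}\ge\mathbb E\min_n\mathcal O_n\ge c$. With the construction of Ref. [6], the hypotheses reduce to LLA alone.

**Corollary.** *Fix $J_z$ and let the $J_i$ be uniform on $[0,1]$. Set $\tilde H=(H+W\sum_i\sigma_i^z)/(2W)$, and define $\tilde H'$ likewise. Assume that both satisfy LLA in the folded order, that is,*

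$$
\mathbb P(g_I<\epsilon)\le C_0^{|I|}\epsilon^\nu\quad\text{for all intervals }I\text{ and all }\epsilon>0, \tag{10}
$$

*with $C_0\ge1$ and $\nu>0$ independent of $L$ and $W$. Then, for large $W$ and all $L$,*

$$
\mathbb E\max_n\ln(1/\mathcal O_n)\le CW^{-c}. \tag{11}
$$

We now turn to free fermions, with $J_z=0$ and $J_i=1$. Let $\mathsf h_\pm$ be the one-particle ring with potential $h_i$ and unit hopping, except for hopping $\pm1$ on the bond $(0,1)$. Apply the Jordan-Wigner transformation starting at site $1$. Up to a constant, it maps $H$ and $H'$ to free fermions with matrices $2\mathsf h_+$ and $2\mathsf h_-$, in an order fixed by the parity of the particle number. We take the eigenstates to be Slater determinants.

**Theorem 4.** *(a) For the random field with any $W>0$, Eq. (9) holds. Moreover, the mean single-particle overlap satisfies $1-\bar{\mathcal O}^s\le C/L$.*

*(b) Let $(h_i)_{i\in\mathbb Z}$ be a fixed bounded field. Let $\rho$ be the $2\times2$ spectral measure of the infinite one-particle chain at sites $0,1$. Suppose that the absolutely continuous part of $\rho$ has a positive definite density on a set of positive measure. Then $\bar{\mathcal O}\le e^{-cL}$ for all large $L$.*

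The condition in (b) is absolutely continuous spectrum of multiplicity two. It holds for every periodic field. It also holds for the Aubry-André field $h_i=W\cos(2\pi\beta i+\theta)$ with $|W|<2$, irrational $\beta$, and almost every $\theta$ [16].

## IV. PROOFS AND DISCUSSION

### A. Delocalized Systems

The idea is that a robust state is close to $K$ different vectors, one for each position of the twist. These vectors cannot all be nearly orthogonal. We express this by a Bessel-type inequality familiar from the large sieve [17].

**Proof of Theorem 1.** Fix $n$. For each $i$, choose $m_i$ to maximize the modulus of $c_i=\langle v_i|\psi_n\rangle$, where $v_i=\mu_{b_i}\phi_{m_i}$. By Eq. (2), $|c_i|^2$ is the overlap for a twist at $b_i$, so its mean is $\bar{\mathcal O}$.

Put $\Sigma_n=\sum_i|c_i|^2$ and $u=\sum_ic_iv_i$. Since $\langle u|\psi_n\rangle=\Sigma_n$ and $2|c_ic_j|\le|c_i|^2+|c_j|^2$,

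$$
\Sigma_n^2\le\|u\|^2\le\Sigma_n+\sum_{i\ne j}|c_i|^2|\langle v_j|v_i\rangle|. \tag{12}
$$

Let $z_{ij}(m)=\max_{m'}|\langle\phi_{m'}|\mu_{b_j}\mu_{b_i}|\phi_m\rangle|$. Then

$$
|c_i|^2|\langle v_j|v_i\rangle|\le\sum_m|\langle\phi_m|\mu_{b_i}|\psi_n\rangle|^2z_{ij}(m).
$$

Summing the right side over $n$ gives $\sum_mz_{ij}(m)$. Averaging Eq. (12) and using Jensen's inequality therefore yields

$$
(K\bar{\mathcal O})^2\le K\bar{\mathcal O}+\sum_{i\ne j}\zeta_{|b_i-b_j|}.
$$

Since $x^2\le x+y$ implies $x\le1+\sqrt y$, Eq. (6) follows. ∎

We will also need a version with an energy cutoff. Let $\mathcal O_n^{\eta}$ restrict the maximum in Eq. (3) to $|E'_m-E_n|\le\eta$, with value zero if no such $m$ exists. Let $\zeta_r^{\eta}$ restrict Eq. (4) to $|E'_{m'}-E'_m|\le\eta$. The selected states now satisfy $|E'_{m_i}-E'_{m_j}|\le2\eta$. Hence the same proof gives Eq. (6) with $\bar{\mathcal O}^{\eta}$ and $\zeta_r^{2\eta}$.

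Next we relate eigenstates of finite rings to the infinite chain. Fix the disorder. Let $G$ be either $H$ or $H^{(L/2)}$, and let $G'=G+V$, where $V$ is a fixed local Hermitian operator that conserves the magnetization.

By the Lieb-Robinson bound, $Y_t^L=e^{iG't}e^{-iGt}$ converges in norm to an operator $Y_t$. Its trace is the Fourier transform of a probability measure:

$$
\langle Y_t\rangle_\infty=\int e^{i\omega t}\,d\lambda(\omega).
$$

For a closed set $F\subset\mathbb R$, put $a_F=\sup_{\omega\in F}\lambda(\{\omega\})$. Let $\mathcal O_n(F)$ be the largest overlap of the eigenstate $|n\rangle$ of $G$ with an eigenstate of $G'$, among those with energy transfer in $F$.

**Lemma 1.** *If the infinite chain has no quasilocal integral of motion, then $\mathcal D^{-1}\sum_n(\mathcal O_n(F)-a_F)_+\to0$.*

*Proof.* We use the time-averaging argument of quantum ergodicity [18]. Let $y_n(t)=\langle n|Y^L_t|n\rangle$. For any $S>0$, the number $y_n(t)-\langle Y_t\rangle_\infty$ is the expectation in $|n\rangle$ of

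$$
A^L_S=\frac1S\int_0^Se^{iGs}Y_t^Le^{-iGs}\,ds-\langle Y_t\rangle_\infty.
$$

Its mean square modulus over $n$ is at most the normalized half-filled trace of $A_S^{L\dagger}A_S^L$.

As $L\to\infty$, $A_S^L$ converges in norm to an operator $A_S$. The half-filled trace converges to $\langle\cdot\rangle_\infty$ on local operators, and hence on their norm limits. The bound therefore tends to $\|A_S\|_2^2$. By von Neumann's ergodic theorem and the hypothesis, this vanishes as $S\to\infty$. Thus, for every $t$,

$$
\mathcal D^{-1}\sum_n|y_n(t)-\langle Y_t\rangle_\infty|\to0. \tag{13}
$$

Now $y_n$ is the Fourier transform of the distribution of energy transfers from $|n\rangle$, whose weights are the overlaps. The kernel $k_T(t)=T^{-1}(1-|t|/T)_+$ has Fourier transform $[\sin(\omega T/2)/(\omega T/2)]^2$, which is nonnegative and equals one at zero. An overlap with transfer $\omega$ is therefore at most $\int k_T(t)e^{-i\omega t}y_n(t)\,dt$. For any $\delta>0$, this gives

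$$
\mathcal O_n(F)\le\sup_{\omega\in F}\lambda([\omega-\delta,\omega+\delta])+\frac4{\delta^2T^2}+\int k_T(t)\,|y_n(t)-\langle Y_t\rangle_\infty|\,dt.
$$

Let $L\to\infty$, then $T\to\infty$, then $\delta\to0$. The mean of the last term vanishes by Eq. (13) and dominated convergence. The first term tends to $a_F$, because $\lambda$ is finite and $F$ is closed. ∎

**Proof of Theorem 2.** The existence of an undamped mode is invariant under shifts of the disorder, so it has probability zero or one. Suppose that it has probability one. Every vector in $\mathfrak H$ is a limit of local operators, so a long enough block approximates a mode within $\epsilon$ with positive probability. Birkhoff's theorem then gives positive density. The same reasoning applies to integrals of motion. It remains to treat almost sure absence.

(a) Apply Lemma 1 to $G=H^{(L/2)}$ and $G'=\mu_rG\mu_r$, with $r\ge1$ fixed. By Eq. (2), the overlaps are $|\langle\phi_{m'}|\mu_r|\phi_m\rangle|^2$. Here $Y_t=\mu_r\mu_r(t)$, so $\lambda$ is the spectral measure of the traceless local operator $\mu_r$.

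If there are no undamped modes, $\lambda$ has no atoms. Lemma 1 with $F=\mathbb R$ and bounded convergence give $\zeta_r\to0$. Theorem 1 then gives $\limsup_L\bar{\mathcal O}\le1/K$ for every $K$.

(b) If there are no integrals of motion, the same $\lambda$ has no atom at zero. Taking $F=[-2\eta,2\eta]$ gives $\lim_{\eta\to0}\limsup_L\zeta_r^{2\eta}=0$. By the cutoff version of Theorem 1,

$$
\lim_{\eta\to0}\limsup_L\bar{\mathcal O}^\eta=0. \tag{14}
$$

Next apply Lemma 1 to $G=H$, $G'=H'$ and $F=\{|\omega|\ge\eta\}$. The operator $Y_t$ is also the limit of its open-chain versions. On an open chain, the twist is conjugation by the parity $\mu$ of the right half, and $\operatorname{Tr}[\mu\mu(t)]$ is real. Hence $\lambda$ is symmetric, and $a_F\le1/2$. Finally,

$$
(\mathcal O_n-\tfrac12)_+\le\mathcal O_n^\eta+(\mathcal O_n(F)-\tfrac12)_+.
$$

By Eq. (14) and Lemma 1, the mean of the left side tends to zero. ∎

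**Proof of Theorem 4(b).** Let $u_k$ and $v_l$ be the eigenvectors of $\mathsf h_+$ and $\mathsf h_-$, with energies $e_k$ and $e'_l$. Define

$$
B_{lk}=|\langle v_l|u_k\rangle|^2,\qquad \Delta=\sum_{l,k}B_{lk}(1-B_{lk}).
$$

The matrix $B$ is doubly stochastic. Since $\Delta$ is symmetric in the two bases, we may assume that $H$ corresponds to $\mathsf h_+$.

*Step 1: $\bar{\mathcal O}\le\sqrt{2L}\,e^{-\Delta/10}$.* Let $S$ be the set of occupied modes $u_k$. The mean occupation of $v_l$ is $p_l=\sum_{k\in S}B_{lk}$.

The overlap with the state occupying a set $T$ is the squared modulus of a minor of the unitary matrix $\langle v_l|u_k\rangle$. By Hadamard's inequality, it is at most $\prod_{l\in T}p_l$. The complementary minor has the same modulus, so the overlap is also at most $\prod_{l\notin T}(1-p_l)$. Multiplying these bounds and using $\max(p,1-p)\le e^{-p(1-p)}$ gives

$$
\mathcal O_S\le e^{-X/2},\qquad X=\sum_lp_l(1-p_l)=\sum_{k\in S,\;k'\notin S}(B^TB)_{kk'}.
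$$

Choose $S$ uniformly among all subsets, and reveal the occupations in order. At step $k$, the two equally likely increments of $X$ are nonnegative and add up to $d_k=\sum_{k'<k}(B^TB)_{kk'}\le1$. By convexity, the mean of $e^{-X/2}$ is at most

$$
\prod_k\frac{1+e^{-d_k/2}}2\le\prod_ke^{-d_k/5}=e^{-\Delta/10}.
$$

The inequality holds at $d_k=0,1$, and in between by log-convexity. The equality uses $\sum_kd_k=\Delta/2$. Restriction to half filling costs a factor $2^L/\mathcal D\le\sqrt{2L}$.

*Step 2: spectral weight on the scale $1/L$.* Let $\rho_\pm$ be the $2\times2$ spectral measures of $\mathsf h_\pm$ at sites $0,1$. Their moments up to order $L-2$ equal those of $\rho$ and $\sigma^z\rho\sigma^z$, respectively, because the contributing paths never cross the far bond. Put $\Lambda=2+\sup_i|h_i|$. By the exponential series, the corresponding Fourier transforms agree up to $O(e^{-cL})$ for $|t|\le L/(4\Lambda)$.

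We use band-limited bounds on an interval, in the manner of Beurling and Selberg [19]:

$$
f_-(x)=(1-x^2)\Big(\frac{\sin2x}{2x}\Big)^4\le\mathbf 1_{[-1,1]}(x)\le2\Big(\frac{\sin x}x\Big)^2=f_+(x).
$$

Both functions are $O(x^{-2})$ and have Fourier support in $[-8,8]$. Their integrals are $13\pi/48>1/2$ and $2\pi<7$. Set $\eta=32\Lambda/L$. Integrals of $f_\pm((x-E)/\eta)$ against the ring measures then equal their infinite-chain values up to $O(e^{-cL})$, uniformly in $E$.

Let $w$ be the density of the absolutely continuous part of $\rho$. Choose $M$ such that the set $\mathcal E=\{E:M^{-1}\le w(E)\le M\}$ has positive measure, and put $R=2+28M$. By Lebesgue differentiation, for almost every $E$ and for $s=0,R$,

$$
\frac1\eta\int f_\pm\Big(\frac{x-E}\eta-s\Big)\,d\rho(x)\to w(E)\int f_\pm.
$$

For large $L$, the following matrix inequalities therefore hold for $E$ in a subset of $\mathcal E$ of at least half its measure:

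$$
\frac\eta{2M}\le\rho_+(I),\ \rho_-(I')\le7M\eta, \tag{15}
$$

where $I=[E-\eta,E+\eta]$ and $I'=I+R\eta$.

*Step 3: $\Delta\ge cL$.* The eigenvalue equations give

$$
(e_k-e'_l)\langle v_l|u_k\rangle=2\left[v_l(0)^*u_k(1)+v_l(1)^*u_k(0)\right].
$$

The squared modulus of the right side, summed over $e_k\in I$ and $e'_l\in I'$, equals $4\operatorname{tr}[\rho_-(I')\sigma^x\rho_+(I)\sigma^x]$. The energy differences lie between $(R-2)\eta$ and $(R+2)\eta$. By Eq. (15),

$$
\frac2{M^2(R+2)^2}\le\sum_{e_k\in I,\ e'_l\in I'}B_{lk}\le\frac{392M^2}{(R-2)^2}=\frac12.
$$

Each of these entries is at most $1/2$, so together they contribute at least $M^{-2}(R+2)^{-2}$ to $\Delta$. There are at least $|\mathcal E|/(12\eta)$ admissible energies with mutual distances at least $3\eta$, and their intervals $I$ are disjoint. Hence $\Delta\ge cL$, and Step 1 completes the proof. ∎

### B. Localized Systems

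Both MBL and AL are handled by an entropy bound.

**Lemma 2.** *Suppose that the $\phi_m$ are uniquely labeled by the eigenvalues $\pm1$ of commuting operators $\tau'_j$. Then*

$$
\ln(1/\mathcal O_n)\le\sum_j\sqrt{1-\langle\psi_n|\tau'_j|\psi_n\rangle^2}. \tag{16}
$$

*Proof.* The left side is at most the Shannon entropy of the distribution $m\mapsto|\langle\phi_m|\psi_n\rangle|^2$. By subadditivity, this is at most the sum of the entropies of the individual labels. Since $\ln(1/p)\le(1-p)/\sqrt p$, a binary entropy is at most $2\sqrt{p(1-p)}$. Taking $p=(1+\langle\psi_n|\tau'_j|\psi_n\rangle)/2$ gives Eq. (16). ∎

**Proof of Theorem 3.** Two distinct eigenstates of $H$ differ in some label $\tau_k$. Therefore

$$
1-\langle\psi_n|\tau'_j|\psi_n\rangle^2=\sum_{n'\ne n}|\langle\psi_{n'}|\tau'_j|\psi_n\rangle|^2\le\frac14\sum_k\|[\tau_k,\tau'_j]\|^2,
$$

and Lemma 2 gives

$$
\max_n\ln(1/\mathcal O_n)\le\frac12\sum_{j,k}\|[\tau_k,\tau'_j]\|. \tag{17}
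$$

This bound requires no matching between the two sets of labels.

Fix a pair $j,k$, and put $q=\max(j,k)$ and $r=\lfloor q/8\rfloor$. At most $49$ pairs have $r=0$. For $r\ge1$, let

$$
I=[q-3r-2,\ q+r+2].
$$

This interval has at most $9r$ positions and excludes positions $1,2$, so $H_I=H'_I$. Outside an event of probability $3p(r)$, we have $g_I\ge e^{-\kappa r/2}$, and both $\tau_k$ and $\tau'_j$ are within $Ce^{-\kappa r}$ of their truncations to radius $r$.

If $|j-k|>2r$, the truncations have disjoint supports. The commutator then has norm at most $4Ce^{-\kappa r}$.

If $|j-k|\le2r$, let $A=\tau_k$ and let $A_0$ be its truncation. Every term of $H$ that meets the support of $A_0$ lies in $I$. Since $[H,A]=0$,

$$
[H_I,A_0]=\mathsf E_I[H,A_0-A].
$$

Terms of $H$ disjoint from $I$ drop out by cyclicity of the partial trace. Hence $\|[H_I,A_0]\|\le Cre^{-\kappa r}$.

Let $A_{\rm d}$ be the diagonal part of $A_0$ in the eigenbasis of $H_I$. As in Ref. [20], fix an integrable function $f$ with $\int f(t)e^{i\omega t}dt=1/\omega$ for $|\omega|\ge1$. Comparing matrix elements shows that

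$$
A_0-A_{\rm d}=\int f(g_It)\,e^{iH_It}[H_I,A_0]e^{-iH_It}\,dt.
$$

Its norm is at most $\|f\|_1\|[H_I,A_0]\|/g_I$. Thus $\tau_k$ is within $Cre^{-\kappa r/2}$ of a function of $H_I$ of norm at most one. The same argument with $H'$ applies to $\tau'_j$. Functions of $H_I$ commute, so in both cases

$$
\mathbb E\|[\tau_k,\tau'_j]\|\le6p(r)+Cre^{-\kappa r/2}. \tag{18}
$$

There are $O(r)$ pairs for each $r\ge1$. The expectation of Eq. (17) is therefore bounded uniformly in $L$. ∎

**Proof of the Corollary.** We use Theorem 1 and Corollaries 1 and 3 of De Roeck, Hannani, and Huveneers [6]. They consider open chains

$$
\sum_j\tilde h_j\sigma_j^z+\sum_I\gamma^{|I|}\xi_IV_I,
$$

where $\tilde h_j,\xi_I$ are independent and uniform on $[0,1]$. Each $V_I$ is a deterministic Hermitian operator on the interval $I$ with $\|V_I\|\le1$. Under Eq. (10) and for small $\gamma$, they obtain a diagonalizing unitary $U$ and a random set $\mathcal R$ with the following properties. The constants $a,\alpha,C>0$ depend only on $C_0$ and $\nu$.

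1. For every interval $I$, $\mathbb P(|I\cap\mathcal R|\ge|I|/2)\le\gamma^{a|I|^\alpha}$.
2. We have $\tau_j=\sum_{I\ni j}A_I$, with $A_I$ supported on the interval $I$ and $\sum_I\gamma^{-a|I\setminus(\mathcal R\cup\{j\})|}\|A_I\|\le C$.
3. For $j\notin\mathcal R$, the expectation of $\sigma_j^z$ in each eigenstate is within $C\gamma^a$ of the eigenvalue of $\tau_j$.

The folded $\tilde H$ and $\tilde H'$ have this form with $\gamma^3=(2+|J_z|)/(2W)$. They have the same eigenstates as $H$ and $H'$, and their terms are bounded independently of $W$.

An interval that contains $j$ and leaves $[j-r,j+r]$ contains the $r$ positions on one side of $j$. Properties 1 and 2 thus give Eq. (7), with $e^{-\kappa}=\gamma^{a/2}$ and failure probability $2\gamma^{ar^\alpha}$. Equation (10) gives Eq. (8) with failure probability $(C_0^9\gamma^{a\nu/4})^r$. For small $\gamma$, the sum of Eq. (18) over all pairs with $r\ge1$ is therefore $O(\gamma^c)$.

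For the pairs with $r=0$, property 3 gives $\|\tau_j-\sigma_j^z\|_2^2\le2C\gamma^a$ when $j\notin\mathcal R$. On three spins, the operator norm is at most $\sqrt8$ times $\|\cdot\|_2$. Hence

$$
\|\tau_j-\sigma^z_j\|\le\|\tau_j-\mathsf E_{[j-1,j+1]}\tau_j\|+\sqrt8\,\|\tau_j-\sigma_j^z\|_2,
$$

and the expectation of the right side is $O(\gamma^c)$. The same holds for $\tau'_j$. Since the $\sigma^z_j$ commute, these pairs also contribute $O(\gamma^c)$ to Eq. (17). ∎

For AL, Ref. [11] infers a many-body overlap $(1-c/L)^L$ from a single-particle overlap $1-c/L$. This inference can fail for a general change of basis. The reflection $1-2vv^\dagger$, with all $|v_k|^2=1/L$, has single-particle overlaps $(1-2/L)^2$, but its largest half-filled overlaps are $4/L^2$. We therefore need a stronger single-particle estimate.

**Proof of Theorem 4(a).** Use the notation of the proof of part (b), and let $\mathcal O^s_l=\max_kB_{lk}$. For every occupied set, $\min(p_l,1-p_l)\le1-\mathcal O_l^s$. Lemma 2, applied to the occupations of the modes $v_l$, gives

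$$
\max_n\ln(1/\mathcal O_n)\le2\sum_l\sqrt{1-\mathcal O^s_l}. \tag{19}
$$

For the other parity of the particle number, the two rings exchange roles. It suffices to bound the expectation of this sum, by an argument symmetric in the two rings. This also gives the bound on $1-\bar{\mathcal O}^s$.

We use two standard inputs. The first is

$$
\mathbb E\sum_l|v_l(x)v_l(y)|\le Ce^{-c\,d(x,y)}, \tag{20}
$$

where $d$ is the distance on the ring. For any $W>0$ and some $s\in(0,1)$, the $s$th moments of the Green function decay exponentially on open intervals and are bounded on the ring, uniformly for bounded energies [21, Chaps. 6 and 12]. Apply the resolvent identity at the boundary of the arc $\{z:d(x,z)<d(x,y)\}$, followed by the Cauchy-Schwarz inequality. This gives exponential decay of the moments of order $s/2$ on the ring, which implies Eq. (20) [21, Chap. 7].

The second input is Minami's estimate [22]. An energy interval $I$ contains at least two eigenvalues with probability at most $C(L|I|)^2$.

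Consequently, for large $L$ and outside an event of probability $O(L^{-2})$, two properties hold. All level spacings of both rings exceed $L^{-4}$. Also, $|v_l(x)v_l(y)|\le L^{-10}$ whenever $d(x,y)\ge L/5$. The exceptional event contributes $O(1/L)$ to the expectation of Eq. (19).

On the good event, let $x_l$ maximize $|v_l|$. Since $|v_l(x_l)|\ge L^{-1/2}$, we have $|v_l(y)|\le L^{-9}$ for $d(x_l,y)\ge L/5$. Label the sites $1,\dots,L$, choose a bond $0\le b<L$ opposite to $x_l$, and reverse the sign of $v_l$ on $1,\dots,b$. The resulting vector $\tilde v_l$ satisfies

$$
\|(\mathsf h_+-e'_l)\tilde v_l\|\le3L^{-9}.
$$

By the spacing bound, the sine of its angle with some $u_k$ is at most $6L^{-5}$.

The sine of the angle between $v_l$ and $\tilde v_l$ is $2\sqrt{q_l(1-q_l)}$, where $q_l=\sum_{x\le b}|v_l(x)|^2$. These sines obey the triangle inequality, so

$$
\sqrt{1-\mathcal O^s_l}\le2\sum_{x\le b<y}|v_l(x)v_l(y)|+6L^{-5}.
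$$

Terms with $x$ or $y$ at distance at least $L/5$ from $x_l$ contribute $O(L^{-7})$. For each remaining pair, the shortest path avoids the bond $b$, so it crosses the twisted bond. At distance $d$, there are at most $d$ pairs whose shortest path does so. Summing over $l$ and using Eq. (20), we obtain

$$
\mathbb E\sum_l\sqrt{1-\mathcal O^s_l}\le C\sum_{d\ge1}d\,e^{-cd}+O(1/L).\qquad∎
$$

## V. CONCLUSION

We have related the robustness of eigenstates to localization in both directions. In the interacting random-field chain, a nonvanishing mean overlap rules out the ETH and the relaxation of local correlations. Persistent overlaps above $1/2$ force a positive density of integrals of motion. Conversely, sufficiently localized integrals of motion, together with a level-spacing bound, make every eigenstate robust. For free fermions both scaling laws hold unconditionally, and exponential decay occurs without chaos.

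Several problems remain open. We have not shown that the weakly disordered interacting chain relaxes. The Corollary inherits LLA and the random bond strengths from Ref. [6], and Theorem 2 gives no decay rate for the tails of its integrals of motion. Finally, Eq. (6) cannot give a bound below $1/L$, so exponential decay in interacting chains will require a further idea.

## APPENDIX A: CLEAN CHAINS

Here $W=0$ and $J_i=1$.

**Interacting chains.** Let $J_z$ be arbitrary. We may also add any translation-invariant function of the $\sigma^z_i$, such as a next-nearest-neighbor Ising coupling. Let $\mathsf T$ be the translation by one site. By Eq. (2), $\mathsf T'=\sigma_1^z\mathsf T$ commutes with $H'$. Choose the $\psi_n$ and $\phi_m$ as eigenstates of $\mathsf T$ and $\mathsf T'$, respectively. Then

$$
\bar{\mathcal O}\le\frac{10\ln L+12}L. \tag{A1}
$$

To prove this, we average over translations, as is done for the weak ETH [23]. Since $\mathsf T'^b=\mu_b\mathsf T^b$, each pair of eigenstates satisfies $\langle\phi_m|\mu_b|\psi_n\rangle=z^b\langle\phi_m|\psi_n\rangle$ for some $z$ with $z^{2L}=1$. Hence

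$$
\mathcal O_n\le\langle\psi_n|\Phi|\psi_n\rangle,\qquad \Phi=\max_{z^{2L}=1}\Big|\frac1L\sum_{b=1}^Lz^{-b}\mu_b\Big|^2\le1,
$$

where the maximum is taken separately in each $\sigma^z$ configuration.

In a uniformly random configuration, $\mu_1,\dots,\mu_L$ are independent signs. Hoeffding's inequality for the real and imaginary parts, with a union bound over $z$, gives $\mathbb P(\Phi>s)\le8Le^{-Ls/4}$. Restricting to half filling gives $\bar{\mathcal O}\le s+8L\sqrt{2L}\,e^{-Ls/4}$. The choice $s=10\ln L/L$ yields Eq. (A1).

**Free chain.** For $J_z=0$ and plane-wave Slater determinants, a sum over all particle numbers gives

$$
2^{-L}\sum_{n,m}|\langle\phi_m|\psi_n\rangle|^4=\frac{(2L-1)!!}{L^L}\sim\sqrt2\,(2/e)^L. \tag{A2}
$$

The two one-particle bases are $z^x/\sqrt L$ with $z^L=\pm1$. A pair of occupied sets $S,T$ of equal size corresponds bijectively to a choice $S\cup T^c=\{z_1,\dots,z_L\}$ of $L$ of the $2L$th roots of unity. Expanding the determinant of these $L$ vectors in the second basis shows that the overlap is $L^{-L}\prod_{i<j}|z_i-z_j|^2$.

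The Laurent polynomial $\prod_{i<j}|z_i-z_j|^4$ has degree less than $2L$ in each variable. Its sum over all choices is therefore $(2L)^L/L!$ times its constant term. By Dyson's identity [24], that term is $(2L)!/2^L$, which proves Eq. (A2). The same sum is known as the partition function of the Dyson-Gaudin lattice gas [25].

Finally, $\mathcal O_n^2\le\sum_m|\langle\phi_m|\psi_n\rangle|^4\le\mathcal O_n$. The overlap averaged over all $2^L$ states thus decays at a rate between $(1-\ln2)/2$ and $1-\ln2$.
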